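# Bergman–Einstein Stein spaces without algebraicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xiao conjectured that the ball is the only normal Stein space with compact smooth strongly pseudoconvex boundary whose Bergman metric is Kähler–Einstein. This was known for smooth spaces and for real-algebraic boundaries. We prove the conjecture in full in dimensions two and three. In higher dimensions we prove it when each singularity is log canonical or has amenable local fundamental group. We also show that for every nontrivial finite group $\Gamma\subset\operatorname{Aut}(\mathbb B^n)$, $n\ge2$, the Bergman metric of $\mathbb B^n/\Gamma$ has nonconstant scalar curvature.

## 1. Introduction

Throughout, $n\ge2$, and $\Omega$ is an $n$-dimensional normal Stein space with compact smooth strongly pseudoconvex boundary. As in [HL], we regard $\Omega$ as a relatively compact domain in a normal Stein space $X$, with $\partial\Omega\subset X_{\rm reg}$. It has finitely many singular points, and its Bergman metric is a Kähler metric on $\Omega_{\rm reg}$.

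**Conjecture** (Huang–Xiao [HX2]). *The Bergman metric of $\Omega$ is Kähler–Einstein if and only if $\Omega$ is biholomorphic to $\mathbb B^n$.*

### Previous results

For domains in $\mathbb C^n$ this is Cheng's conjecture. It was proved by Fu–Wong [FW] and Nemirovski–Shafikov [NS] for $n=2$, and by Huang–Xiao [HX1] in general. Huang–Li [HL] extended it to Stein manifolds.

For singular spaces, the known results assume that $\partial\Omega$ is CR equivalent to a real-algebraic manifold. Together with the Einstein condition, this forces $\Omega\cong\mathbb B^n/\Gamma$ with $\Gamma$ finite and acting freely on the sphere. Such nontrivial quotients were excluded

- by Ebenfelt–Xiao–Xu [EXX] for abelian $\Gamma$;
- by Ganguly–Sinha [GSi] for $n=2$;
- by Ganguly–Sahi [GSa], in July 2026, for all $n$.

The last result settles the algebraic case, and to my knowledge it is the best previous result. Without algebraicity there is no such reduction to finite groups.

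### New results

**Theorem A.** *Let $n=2$ or $3$. The Bergman metric of $\Omega$ is Kähler–Einstein if and only if $\Omega\cong\mathbb B^n$.*

**Theorem B.** *Let $n\ge4$. The same equivalence holds if each singular point $x\in\Omega$ satisfies at least one of the following conditions:*

*(a) $x$ is log canonical;*

*(b) the image in $\pi_1(\Omega_{\rm reg})$ of the local fundamental group at $x$ is amenable.*

Thus, with no algebraicity assumption, the conjecture holds in every dimension for spaces with quotient singularities. It also holds when $\pi_1(\Omega_{\rm reg})$ is abelian, as in [EXX], or virtually solvable. It holds for hypersurfaces and local complete intersections as well, since their links are simply connected when $n\ge3$ [Ha].

**Theorem C.** *Let $\Gamma\subset\operatorname{Aut}(\mathbb B^n)$ be any finite group. If the Bergman metric of $\mathbb B^n/\Gamma$ has constant scalar curvature on a nonempty open set, then $\Gamma$ is trivial.*

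Theorem C removes the fixed-point-free hypothesis from the quotient theorems of [EXX, GSi, GSa], and it weakens their Einstein hypothesis.

I do not prove the full conjecture for $n\ge4$. A counterexample would need a singular point violating both (a) and (b).

### Method

Section 3 shows that an Einstein Bergman metric extends to a smooth Kähler metric on a resolution of $\Omega$. Section 4 proves a trace formula comparing the Bergman kernel with the Todd form. For $n=2,3$ this forces equality in the Miyaoka–Yau inequality (Section 5). For $n\ge4$, Kobayashi's curvature bound restricts the discrepancies of the resolution (Section 6). Section 7 proves Theorem C and is independent of Sections 3–6.

## 2. Notation and quoted results

Put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $dd^c=\frac i{2\pi}\partial\bar\partial$. Let $\mathcal H$ be the Hilbert space of holomorphic $n$-forms $s$ on $\Omega_{\rm reg}$ with $\|s\|^2=i^{n^2}\int s\wedge\bar s<\infty$. For an orthonormal basis $(\varphi_j)_{j\ge0}$, set
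$$\kappa=i^{n^2}\sum_j\varphi_j\wedge\bar\varphi_j,\qquad \omega=dd^c\log\kappa=\tfrac{i}{2\pi}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j .$$
Here $\log\kappa$ means the logarithm of a local coefficient. Curvatures refer to $g_{i\bar j}$. On $\mathbb B=\mathbb B^n$ we have $\omega_{\mathbb B}^n=(n+1)^n\kappa_{\mathbb B}$.

We use the following results, numbered as in the arXiv versions.

**(F1)** [HL, Proposition 3.1] Let $M$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain in a complex manifold. Let $M'\subset M$ be a small strongly pseudoconvex domain that coincides with $M$ near $p\in\partial M$. Then $\kappa_M-\kappa_{M'}$ is smooth up to the boundary near $p$.

**(F2)** [HL, Theorem 1.1 and Proposition 3.3] If the Bergman metric of $\Omega$ is Einstein, then $\partial\Omega$ is spherical and
$$\omega^n=(n+1)^n\kappa. \tag{1}$$
In particular $\operatorname{Ric}(g)=-g$.

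**(F3)** [HL, Corollary 2.2] If in addition $\Omega$ is smooth, then $\Omega\cong\mathbb B$.

**(F4)** [HX1, Theorem 1.3] If $\partial\Omega$ is connected and spherical, then $\Omega_{\rm reg}$ carries a Kähler metric of constant negative holomorphic sectional curvature. In our setting connectedness is automatic, by Hartogs' theorem.

We also use a form of Calabi's rigidity principle.

**(F5)** Let $(a_I)$ and $(b_J)$ be sequences of holomorphic sections of a line bundle on a connected manifold. Suppose $\sum|a_I|^2=\sum|b_J|^2$, with locally uniform convergence. Then the two sequences have the same set of linear combinations with $\ell^2$ coefficients.

Indeed, by polarization they define the same reproducing kernel, and that set is the Hilbert space of the kernel.

The "if" parts of Theorems A and B are trivial. In Sections 3, 5 and 6 we assume that the Bergman metric of $\Omega$ is Einstein.

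## 3. A smooth model

**Proposition 1.** *There are a complex manifold $Y$ and a projective modification $\pi:Y\to\Omega$, biholomorphic over $\Omega_{\rm reg}$, such that $\kappa$ extends to a smooth positive volume form on $Y$ and $\omega$ extends to a Kähler metric on $Y$ satisfying (1).*

*Proof.* Let $\mathcal F$ be the sheaf on $X$ of holomorphic $n$-forms on $X_{\rm reg}$ that are locally square integrable on $X$. It is the direct image of the canonical sheaf of a resolution, so it is coherent. By Cartan's Theorem A, there are $s_0,\dots,s_N\in\mathcal F(X)$ generating it over $\overline\Omega$. They restrict to elements of $\mathcal H$.

Let $Y\subset\Omega\times\mathbb P^N$ be the closure of the graph of $[s_0:\dots:s_N]$ over $\Omega_{\rm reg}$, with its reduced structure. Let $\pi$ be the projection. Fix $y\in Y$, and suppose that its $i$-th homogeneous coordinate is nonzero.

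Every $s\in\mathcal H$ is locally a combination of the $s_j$ with holomorphic coefficients. So $s/s_i$ is holomorphic on a fixed neighbourhood $U$ of $y$. The resulting map $\mathcal H\to\mathcal O(U)$ is continuous by the closed graph theorem. After reordering the basis and shrinking $U$, we may therefore assume that $\varphi_0/s_i$ has no zeros on $U$. Put
$$\mathcal A=\{s/\varphi_0:s\in\mathcal H\}\subset\mathcal O(U),\qquad u_j=\varphi_j/\varphi_0 .$$
By continuity, $\sum|u_j|^2$ is locally bounded on $U$. The space $\mathcal A$ contains the functions $s_j/\varphi_0$ and the pullbacks of all holomorphic functions on $X$. Hence finitely many elements of $\mathcal A$ embed a neighbourhood of $y$ in some $\mathbb C^M$.

For $n$-forms $t_0,\dots,t_n$, identified with their local coefficients, the Wronskian
$$W(t_0,\dots,t_n)=\det(t_k,\partial_1t_k,\dots,\partial_nt_k)_{0\le k\le n}$$
is a section of the $(n+2)$-nd power of the canonical bundle. For $I=(i_0<\dots<i_n)$ write $W_I=W(\varphi_{i_0},\dots,\varphi_{i_n})$. With $k=\sum|\varphi_j|^2$, the Cauchy–Binet formula and (1) give
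$$\sum_I|W_I|^2=k^{n+1}\det(g_{i\bar j})=c\,k^{n+2}\quad\text{on }\Omega_{\rm reg}, \tag{2}$$
for a constant $c>0$. By (F5), the $W_I$ and the products $\varphi_{j_1}\cdots\varphi_{j_{n+2}}$ have the same $\ell^2$-span. We use both inclusions. Write
$$\{f_1,\dots,f_n\}=\frac{df_1\wedge\dots\wedge df_n}{\varphi_0}.$$

*(i) Brackets of elements of $\mathcal A$ are holomorphic on $U$.* Any Wronskian of elements of $\mathcal H$ is an $\ell^2$-combination of the $W_I$. After division by $\varphi_0^{n+2}$, it is therefore an $\ell^2$-combination of the products $u_{j_1}\cdots u_{j_{n+2}}$. Such a series converges locally uniformly on $U$, so its sum is holomorphic. It remains to note that
$$W(\varphi_0,f_1\varphi_0,\dots,f_n\varphi_0)=\varphi_0^{n+2}\{f_1,\dots,f_n\}.$$

*(ii) Some such bracket is nonzero at $y$.* The functions $w_I=W_I/\varphi_0^{n+2}$ are holomorphic on $U$, and $\sum|w_I|^2$ is locally bounded by (2). The reverse inclusion gives $1=\sum c_Iw_I$ with $(c_I)\in\ell^2$. This series converges locally uniformly on $U$, so $w_I(y)\ne0$ for some $I$. Claim (ii) now follows from
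$$w_I=\sum_k(-1)^ku_{i_k}\{u_{i_0},\dots,\widehat{u_{i_k}},\dots,u_{i_n}\}.$$

Choose $f_1,\dots,f_n\in\mathcal A$ as in (ii). Over $\Omega_{\rm reg}$, near $y$, define vector fields by
$$\xi_i(h)=\frac{\{f_1,\dots,f_{i-1},h,f_{i+1},\dots,f_n\}}{\{f_1,\dots,f_n\}}.$$
By (i), their components in the embedding into $\mathbb C^M$ are holomorphic at $y$. So they extend to ambient holomorphic vector fields tangent to $Y$. They are linearly independent at $y$, because $\xi_i(f_j)=\delta_{ij}$.

We conclude by the classical argument of Rossi and Zariski. The flows of the $\xi_i$ preserve $Y$, and hence its singular locus. If $y$ were singular, that locus would have dimension at least $n$, which is impossible. So $Y$ is smooth at $y$, with coordinates $f_1,\dots,f_n$.

Now $\varphi_0=df_1\wedge\dots\wedge df_n/\{f_1,\dots,f_n\}$ is holomorphic and nonzero at $y$. Hence $\kappa=i^{n^2}\varphi_0\wedge\bar\varphi_0\sum|u_j|^2$ is smooth and positive there. The form $\omega$ is smooth and semipositive, and it satisfies (1) by continuity. It is therefore positive. ∎

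Square-integrable holomorphic $n$-forms extend across analytic subsets. So $\kappa$ and $\omega$ are the Bergman kernel form and Bergman metric of $Y$. Since $\Omega$ is normal, the fibres of $\pi$ are connected, and $\pi$ is an isomorphism if they are all points.

## 4. A trace formula

For a Kähler metric $\omega$ on $Y$, let $\tau(\omega)$ be the top-degree part of the Chern–Weil form $\operatorname{Td}(TY)\operatorname{ch}(K_Y)$. Equivalently, $\tau(\omega)=(-1)^n\operatorname{Td}_n(TY,\omega)$. The next result does not use the Einstein condition.

**Proposition 2.** *Let $Y$ be a relatively compact domain in a complex manifold, with smooth, strongly pseudoconvex, spherical boundary. Suppose that its Bergman kernel form $\kappa$ is positive and that its Bergman metric $\omega$ is Kähler on all of $Y$. Then*
$$\int_Y\big(\tau(\omega)-\kappa\big)=0 .$$

*Proof.* We follow the McKean–Singer heat equation argument. The main work is to show that there is no contribution from infinity.

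Fix a defining function $\rho$, positive on $Y$, such that $-\rho$ is plurisubharmonic on $Y$ and strictly so near $\partial Y$.

**Step 1: a metric that is hyperbolic near the boundary.** Local CR equivalences of $\partial Y$ with the sphere extend to charts from $\overline Y$ to $\overline{\mathbb B}$. These charts are smooth up to the boundary and holomorphic inside. By the Poincaré–Alexander theorem [Al], their transition maps near the boundary are automorphisms of $\mathbb B$. So $\kappa_{\mathbb B}$ and $\omega_{\mathbb B}$ define forms $\kappa_0$ and $\omega_0$ on a collar of $\partial Y$.

By (F1), applied to both $Y$ and $\mathbb B$, the form $\kappa-\kappa_0$ is smooth up to the boundary. Thus $v=\log(\kappa/\kappa_0)$ is $\rho^{n+1}$ times a function smooth up to the boundary. Functions smooth up to the boundary have bounded $\omega_0$-covariant derivatives of every positive order, and so does $\log\rho$. Hence $|\nabla^jv|=O(\rho^{n+1})$ for all $j$.

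Take a cutoff $\chi_0$ equal to $1$ near $0$, and a small $\varepsilon>0$. Then
$$\omega_1=\omega-dd^c\big(\chi_0(\rho/\varepsilon)\,v\big)$$
is a complete Kähler metric equal to $\omega_0$ near $\partial Y$. From now on, norms and the volume form $dV$ refer to $\omega_1$. The hypersurface $\{\rho=r\}$ has area $O(r^{-n})$, and $\rho^a$ is integrable for $a>n$.

The connections of $\omega$ and $\omega_1$ differ by a tensor that is $O(\rho^{n+1})$ together with its derivatives, and both curvatures are bounded. So $\tau(\omega)-\tau(\omega_1)$ is integrable, and it is the differential of a Chern–Simons form of size $O(\rho^{n+1})$. By Stokes' theorem its integral is zero. It therefore suffices to prove
$$\int_Y\big(\tau(\omega_1)-\kappa\big)=0. \tag{3}$$

**Step 2: a spectral gap.** Let $D=\bar\partial+\bar\partial^*$ act on $\bigoplus_qL^2\Lambda^{n,q}(Y,\omega_1)$. It is self-adjoint by completeness. We claim that $\ker D$ is the Bergman space, in degree $q=0$, and that $0$ is isolated in the spectrum. The argument is that of Donnelly–Fefferman [DF] and Gromov [Gr].

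Put $\alpha=-i\bar\partial\log\rho$ and $\theta=\partial\alpha$. Then $\alpha$ is bounded and $\theta\ge0$. Moreover $\theta\ge c\,\omega_1$ outside a compact set $Y_0$. Let $\Lambda$ denote contraction with the Kähler form. For a compactly supported $(n,q)$-form $u$,
$$(\theta\wedge\Lambda u,u)=(\alpha\wedge\Lambda u,\partial^*u)+(\alpha\wedge\partial\Lambda u,u).$$
Since $\partial u=0$, the Kähler identities bound $\|\partial^*u\|$ and $\|\partial\Lambda u\|$ by $C\|Du\|$. For $q\ge1$, the integrand on the left is nonnegative, and it is at least $c|u|^2$ outside $Y_0$. Hence
$$\|u\|^2_{L^2(Y\setminus Y_0)}\le C\|u\|\,\|Du\|\qquad(q\ge1).$$
By completeness this extends to the domain of $D$.

Suppose that $0$ lies in the spectrum of $D^2$ in some degree $q\ge1$. Choose unit vectors $u_k$ of that degree with $Du_k\to0$. By the last inequality and Rellich's theorem, a subsequence converges to a unit vector $u$ with $Du=0$ and $u=0$ outside $Y_0$. This contradicts unique continuation.

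The nonzero spectrum of $\bar\partial^*\bar\partial$ in degree $0$ is contained in the spectrum of $D^2$ in degree $1$. This proves the claim. The same proof applies to $\mathbb B$.

Fix a small circle $|\lambda|=\delta$ separating $0$ from the rest of both spectra. For $\lambda$ on it, let $R_Y$ and $R_{\mathbb B}$ be the resolvents $(D-\lambda)^{-1}$. All estimates below are uniform in $\lambda$.

**Step 3: decay of the resolvent on the ball.** Put $\sigma(y)=1-|y|^2$. We claim that there is $\eta>0$ such that, whenever the Euclidean distance $|x-y|$ is bounded below,
$$|R_{\mathbb B}(x,y)|^2\le C\big(\sigma(x)\sigma(y)\big)^{n+\eta}. \tag{4}$$

We use the Combes–Thomas argument. The form $d\log\sigma$ is bounded. So conjugating $D-\lambda$ by $\max(\sigma,\epsilon)^{\eta/2}$ changes it by an operator of norm $O(\eta)$, uniformly in $\epsilon>0$. For small $\eta$, letting $\epsilon\to0$ gives
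$$\|\sigma^{\eta/2}R_{\mathbb B}f\|\le C\|\sigma^{\eta/2}f\|.$$
If $f$ vanishes on $\{|y|<r_0\}$, elliptic regularity bounds $|R_{\mathbb B}f(0)|$ by a constant times the left side. By duality,
$$\int_{|y|>r_0}|R_{\mathbb B}(0,y)|^2\,\sigma(y)^{-\eta}\,dV(y)\le C(r_0).$$

The Hilbert–Schmidt norm $|R_{\mathbb B}(0,y)|$ is $U(n)$-invariant. By elliptic regularity, its square at $y$ is bounded by a constant times the integral of its square over a hyperbolic ball of fixed small radius about $y$. That ball occupies a fraction $O(\sigma(y)^n)$ of each sphere centred at $0$, and $\sigma\asymp\sigma(y)$ on it. Therefore
$$|R_{\mathbb B}(0,y)|^2\le C\sigma(y)^{n+\eta}$$
for $y$ away from $0$.

An automorphism $\psi$ with $\psi(x)=0$ satisfies $\sigma(\psi(y))=\sigma(x)\sigma(y)/|1-\langle x,y\rangle|^2$. Also $|1-\langle x,y\rangle|\ge|x-y|^2/2$. So (4) follows from the invariance of $R_{\mathbb B}$.

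**Step 4: comparison of $Y$ with the ball.** Fix $p\in\partial Y$ and a chart at $p$ on which $\omega_1=\omega_0$. Use it to identify forms on $Y$ and on $\mathbb B$. Let $\chi\in C^\infty(\overline Y)$ be supported in the chart and equal to $1$ near $p$. The commutator $T=[D,\chi]$ is a bounded endomorphism supported on $S=\operatorname{supp}d\chi$. We have
$$R_Y\chi=\chi R_{\mathbb B}-R_YTR_{\mathbb B},\qquad \chi R_Y=R_{\mathbb B}\chi+R_{\mathbb B}TR_Y .$$
Combining these gives
$$\chi R_Y\chi-\chi^2R_{\mathbb B}=-R_{\mathbb B}\,(\chi T+TR_YT)\,R_{\mathbb B}.$$
The middle factor is a bounded operator on $L^2(S)$. So $R_Y-R_{\mathbb B}$ has a smooth kernel at interior points near $p$, and (4) gives
$$|(R_Y-R_{\mathbb B})(x,x)|\le C\,\|R_{\mathbb B}(x,\cdot)\|_{L^2(S)}\,\|R_{\mathbb B}(\cdot,x)\|_{L^2(S)}\le C\rho(x)^{n+\eta}. \tag{5}$$

Let $G$ be the operator equal to $0$ on $\ker D$ and to $D^{-1}$ on its orthogonal complement. Since $G=\frac1{2\pi i}\oint(D-\lambda)^{-1}\,\frac{d\lambda}{\lambda}$, estimate (5) also holds for $G_Y-G_{\mathbb B}$.

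For $x$ near $p$, the chart contains the geodesic ball about $x$ of radius $r(x)=c\log(1/\rho(x))$. By finite propagation speed [CGT], the kernels of $e^{-tD^2}$ on $Y$ and on $\mathbb B$ differ near $(x,x)$ by $O(e^{-c'r(x)^2})$, uniformly for $0<t\le1$. The same holds for $De^{-tD^2}$. In particular, these differences are $O(\rho(x)^{n+1})$.

For $0<t\le1$, consider
$$Q_t=Ge^{-tD^2}=G-\int_0^tDe^{-sD^2}\,ds .$$
This operator has a smooth kernel. Taking $\eta\le1$, we conclude that
$$|Q_t^Y(x,x)-Q_t^{\mathbb B}(x,x)|=O(\rho(x)^{n+\eta}). \tag{6}$$
Finitely many such neighbourhoods cover $\partial Y$.

**Step 5: conclusion.** Let $P$ be the projection onto $\ker D$, and let $\operatorname{str}$ be the pointwise trace with signs $(-1)^q$. By Step 2, $\operatorname{str}P(x,x)\,dV=\kappa$. Put $h_t=\operatorname{str}e^{-tD^2}(x,x)\,dV$.

Since $\omega_1$ is Kähler, $D=\sum\mathbf c(e^j)\nabla_{e_j}$ with a parallel odd symbol $\mathbf c$. Define a complex vector field $V_t$ by
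$$\xi(V_t)=\operatorname{str}\big(\mathbf c(\xi)Q_t(x,x)\big)$$
for covectors $\xi$. The kernels of $DQ_t$ and $Q_tD$ are $\sum\mathbf c(e^j)\nabla^x_jQ_t$ and $-\sum(\nabla^y_jQ_t)\mathbf c(e^j)$. Both operators equal $e^{-tD^2}-P$. Odd endomorphisms anticommute under the supertrace, so adding the two expressions gives
$$2(h_t-\kappa)=(\operatorname{div}V_t)\,dV .$$

On $\mathbb B$, the field $V_t$ is invariant under all automorphisms, so it vanishes. In particular $h_t=\kappa_{\mathbb B}$ there. On $Y$, estimate (6) now gives $|V_t|=O(\rho^{n+\eta})$. Stokes' theorem on $\{\rho>r\}$, with $r\to0$, yields
$$\int_Y(h_t-\kappa)=0 .$$

By Patodi's local index theorem [Pa], $h_t\to\tau(\omega_1)$ locally uniformly as $t\to0$. Near $\partial Y$, both $h_t-\kappa_0$ and $\kappa-\kappa_0$ are $O(\rho^{n+1})\,dV$, uniformly in $t\le 1$. Dominated convergence proves (3). ∎

## 5. Proof of Theorem A

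Let $Y$ be as in Proposition 1. Its boundary is spherical by (F2), so Proposition 2 applies. The Chern forms of $\omega$ satisfy $c_1=-\omega$. Recall that $\operatorname{Td}_2=(c_1^2+c_2)/12$ and $\operatorname{Td}_3=c_1c_2/24$. Using (1), we obtain
$$\tau(\omega)-\kappa=\frac{c_1^2+c_2}{12}-\frac{c_1^2}{9}=\frac{3c_2-c_1^2}{36}\qquad(n=2),$$
$$\tau(\omega)-\kappa=\frac{c_2\wedge\omega}{24}-\frac{\omega^3}{64}=\frac{(8c_2-3c_1^2)\wedge\omega}{192}\qquad(n=3).$$
In both cases this is a positive multiple of
$$\big(2(n+1)c_2-nc_1^2\big)\wedge\omega^{n-2}.$$
For a Kähler–Einstein metric, this form is pointwise nonnegative, and it vanishes identically only if the holomorphic sectional curvature is constant (Chen–Ogiue [CO]). By Proposition 2 its integral is zero. So $\omega$ has constant holomorphic sectional curvature.

We finish as in Lu Qi-Keng's uniformization theorem. The metric $\omega$ is complete, by Step 1 above. So there is a holomorphic covering $q:\mathbb B\to Y$ with $q^*\omega=\omega_{\mathbb B}$. By (1), $q^*\kappa=\kappa_{\mathbb B}$.

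By (F5), every square-integrable holomorphic $n$-form on $\mathbb B$ is then a pullback from $Y$. In particular, $dz=dz_1\wedge\dots\wedge dz_n$ and all the forms $z_j\,dz$ are invariant under the deck group. So the deck group is trivial and $Y\cong\mathbb B$.

The fibres of $\pi$ are compact connected analytic subsets of $\mathbb B$, hence points. Therefore $\Omega\cong\mathbb B$. ∎

## 6. Proof of Theorem B

Let $\pi:Y\to\Omega$ be as in Proposition 1. Put $L=K_Y$, so that $\omega$ represents $c_1(L)$. By (F3), it suffices to show that every fibre of $\pi$ is a point.

Suppose that $F=\pi^{-1}(x)$ has positive dimension. Let $V$ be the intersection of $\Omega$ with a small ball about $x$ in a local embedding, and put $V'=\pi^{-1}(V)$. Let $E_i$ be the components of $F$ of dimension $n-1$, if there are any.

**Lemma 3.** *Under (a) or (b), there are real numbers $b_i\le1$ such that*
$$c_1(L)=-\sum b_i[E_i]\quad\text{in }H^2(V',\mathbb R). \tag{7}$$

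*Proof.* Under (a), a multiple of the canonical divisor is trivial near $x$, and all discrepancies are at least $-1$. This gives (7) for small $V$.

Assume (b). By (F2) and (F4), $\Omega_{\rm reg}$ has a Kähler metric $\omega_h$ locally isometric to $\omega_{\mathbb B}$. Put $\kappa_h=\omega_h^n/(n+1)^n$, so that $dd^c\log\kappa_h=\omega_h$.

The monodromy of this structure on $V\setminus\{x\}$ is an amenable subgroup of $\operatorname{Aut}(\mathbb B)$. Such a group is elementary. That is, it fixes a point of $\mathbb B$ (which we may take to be $0$), or fixes a point $p\in\partial\mathbb B$, or preserves a pair of boundary points. Accordingly it preserves
$$-(n+1)\,d^c\log(1-|z|^2),\qquad\text{or}\qquad-(n+1)\,d^c\log\frac{1-|z|^2}{|1-\langle z,p\rangle|^2},$$
or the average of two forms of the second kind. Each of these is a bounded primitive of $\omega_{\mathbb B}$. Hence $\omega_h=d\alpha$ on $V'\setminus F$, with $|\alpha|_{\omega_h}$ bounded. On that set,
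$$\omega=d\beta,\qquad\beta=\alpha-d^c\log(\kappa_h/\kappa).$$

Remove from $V'$ the singular locus of $F$ and the components of $F$ of codimension at least two. This does not change $H^2$. On what remains, the pair $(\omega,\beta)$ defines a cohomology class relative to the complement of $F$. By the Thom isomorphism, (7) holds with
$$b_i=\int_{\partial\Delta}\beta-\int_\Delta\omega,$$
where $\Delta$ is any small holomorphic disc transverse to $E_i$ at a general point.

Choose coordinates with $E_i=\{z_1=0\}$, and take $\Delta=\{|z_1|^2\le e^s,\ z_2=\dots=z_n=0\}$. By the Ahlfors–Schwarz lemma, $\omega_h$ is bounded by a multiple of the Poincaré metric of the coordinate polydisc with $\{z_1=0\}$ removed. Consequently $\int_{\partial\Delta}\alpha\to0$ as $s\to-\infty$, and $\kappa_h/\kappa\le C|z_1|^{-2}$.

Let $m(s)$ be the mean of $\log(\kappa_h/\kappa)$ over $\partial\Delta$. Then $m'(s)=\int_{\partial\Delta}d^c\log(\kappa_h/\kappa)$, so $m'(s)\to-b_i$ as $s\to-\infty$. Since $m(s)\le-s+C$, we get $b_i\le1$. ∎

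**Lemma 4.** *All $b_i$ are positive, and $F=\bigcup E_i$.*

*Proof.* This is the usual negativity lemma. Put $B=\sum b_iE_i$. Take a nonzero holomorphic function $f$ on $V$ with $f(x)=0$. Its divisor on $V'$ contains each $E_i$ with some multiplicity $a_i>0$.

Suppose that $\lambda=\min_j b_j/a_j\le0$, with the minimum attained at $i$. Then $B-\lambda\operatorname{div}(f\circ\pi)$ is effective and does not contain $E_i$. So $B\cdot E_i\cdot L^{n-2}\ge0$. But (7) says that this number is $-E_i\cdot L^{n-1}<0$. Hence all $b_i>0$.

Since $F$ is connected, each component $F'$ has dimension $d>0$. If $F'\not\subset\bigcup E_i$, then $0<L^d\cdot F'=-B\cdot L^{d-1}\cdot F'\le0$, which is absurd. ∎

Fix a component $E=E_i$, and put $b=b_i$. We recall Kobayashi's curvature formula [Ko]. Given $y\in Y$, choose the orthonormal basis so that $\varphi_j(y)=0$ for $j\ge1$, and $\varphi_j$ vanishes to order at least two for $j>n$. Put $u_j=\varphi_j/\varphi_0$. Then $z=(u_1,\dots,u_n)$ is a coordinate system, and $\log(1+|z|^2+\sum_{j>n}|u_j|^2)$ is a potential. So the holomorphic sectional curvature of a unit vector $\nu$ at $y$ is
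$$H(\nu)=R_{\nu\bar\nu\nu\bar\nu}=2-\sum_{j>n}|\partial_\nu^2u_j(y)|^2\le2. \tag{8}$$

**Lemma 5.** *Let $\nu$ denote a unit normal to $E_{\rm reg}$. Then*
$$-E^2\cdot L^{n-2}\le\frac1{n-1}\int_{E_{\rm reg}}\big(1+H(\nu)\big)\,\omega^{n-1}.$$

*Proof.* Give the normal bundle $N$ of $E_{\rm reg}$ the quotient metric. Curvature increases in quotients, so the curvature of $N$ is at least $R(\cdot,\bar\cdot,\nu,\bar\nu)$. The trace of the latter over $TE$ is $\operatorname{Ric}(\nu,\bar\nu)-H(\nu)=-1-H(\nu)$. Thus
$$c_1(N)\wedge\omega^{n-2}\ge-\frac{1+H(\nu)}{n-1}\,\omega^{n-1}\quad\text{on }E_{\rm reg}.$$

Take a resolution $\mu:\widetilde E\to E$ on which the ideal generated by the partial derivatives of a local equation of $E$ becomes $\mathcal O(-Z)$, with $Z$ an effective divisor. Then $N$ extends to the quotient line bundle $\mu^*\mathcal O(E)\otimes\mathcal O(-Z)$ of $\mu^*TY$, and its metric extends smoothly. Hence
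$$\int_{E_{\rm reg}}c_1(N)\wedge\omega^{n-2}=E^2\cdot L^{n-2}-Z\cdot(\mu^*L)^{n-2}\le E^2\cdot L^{n-2}.\qquad∎$$

Distinct components satisfy $E_j\cdot E\cdot L^{n-2}\ge0$, with equality only if they are disjoint. Combining (7), (8) and Lemmas 4 and 5, we obtain
$$0<E\cdot L^{n-1}=-\sum_jb_j\,E_j\cdot E\cdot L^{n-2}\le-b\,E^2\cdot L^{n-2}\le\frac{3b}{n-1}\,E\cdot L^{n-1}. \tag{9}$$
Thus $b\ge(n-1)/3$. For $n\ge5$ this contradicts $b\le1$.

**The case $n=4$.** Now $b=1$, and both weak inequalities in (9) are equalities. The first shows that $E$ meets no other component, so $F=E$. The second shows that $H(\nu)=2$ everywhere on $E_{\rm reg}$. We contradict this by finding an element of $\mathcal H$ that vanishes to order exactly two along $E$.

By (7), $\mathcal O(-E)$ and $L$ are numerically equivalent on the projective variety $E$. So $\mathcal O(-E)|_E$ is ample. After shrinking $V$, the bundle $\mathcal O(-E)$ is therefore positive on $V'$.

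The manifold $V'$ is weakly $1$-complete. By Nakano's theorem [Na], $H^q(V',K_Y\otimes A)=0$ for every $q\ge1$ and every positive line bundle $A$. Apply this to $A$ and $A(-E)$, where $A$ is either $\mathcal O(-2E)$ or $L^2$. The restriction sequence shows that $(K_Y\otimes A)|_E$ has no higher cohomology and that its sections extend to $V'$.

The Euler characteristic of a line bundle on $E$ depends only on its numerical class. Therefore
$$h^0\big(E,K_Y(-2E)|_E\big)=h^0(E,L^3|_E)>0,$$
where positivity holds because $L$ is generated by $\mathcal H$. So there is a holomorphic $n$-form $s$ on $V'$ vanishing to order exactly two along $E$.

Near $x$, write $s=\sum a_js_j$, with $s_j$ the generators of $\mathcal F$ from Section 3. Replace each $a_j$ by a holomorphic function on $X$ congruent to it modulo $\mathfrak m_x^3$. This gives $s'\in\mathcal H$, still vanishing to order exactly two along $E$.

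At a general $y\in E$, the form $s'$ lies in the closed span of the $\varphi_j$ with $j>n$, and $\partial_\nu^2(s'/\varphi_0)(y)\neq0$. By (8), $H(\nu)<2$ at $y$. This contradiction proves Theorem B. ∎

## 7. Proof of Theorem C

After conjugation we may assume $\Gamma\subset U(n)$. Pullback identifies the Bergman space of the quotient with the $\Gamma$-invariant square-integrable holomorphic $n$-forms on $\mathbb B$. So, as in [EXX, HL], the lifted metric has potential $\log\phi(z,\bar z)$, where
$$\phi(z,w)=\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-w\cdot\gamma z)^{n+1}},\qquad w\cdot z=\sum w_jz_j .$$
The scalar curvature is the restriction to $w=\bar z$ of the rational function
$$\mathcal S=-\operatorname{tr}\big(g^{-1}\,\partial_z\partial_w\log\det g\big),\qquad g=\partial_z\partial_w\log\phi .$$
If the scalar curvature is constant on an open set, then $\mathcal S$ is constant on $\mathbb C^{2n}$. We assume $\Gamma\ne\{I\}$ and show that $\mathcal S$ takes both signs.

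The use of a point where two polar hypersurfaces meet, and of a nonzero root in the scalar case, also appears in [GSa]. Here more than two poles may meet, and we study the nearby zeros of $\phi$.

### 7.1. Scalar curvature at a zero or pole

Put
$$J(k)=\det\begin{pmatrix}k&k_w\\k_z&k_{zw}\end{pmatrix}.$$
Call a hypersurface $\{k=0\}$ *nondegenerate* at the points where $J(k)\ne0$. This is unaffected by multiplying $k$ by a unit. For a constant $a$ and a matrix $M$,
$$J(a+w\cdot Mz)=a\det M. \tag{10}$$

Suppose that $\phi=k^m$ near a nondegenerate point of $\{k=0\}$, with $m\in\mathbb Z\setminus\{0\}$. Then $\det g=m^nJ(k)k^{-n-1}$. By the Schur complement formula, $g^{-1}$ is $k/m$ times a block of the inverse of the bordered matrix above. Hence, as in Klembeck's boundary curvature computation,
$$\mathcal S=\frac{n(n+1)}m-\operatorname{tr}\big(g^{-1}\partial_z\partial_w\log J(k)\big)=\frac{n(n+1)}m+O(k).$$

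At a general point of $\{w\cdot z=1\}$ we have $m=-(n+1)$, so $\mathcal S=-n$ there. At a general point of a nondegenerate hypersurface of zeros we have $m>0$, so $\mathcal S>0$. It therefore suffices to find a piece of nondegenerate hypersurface on which $\phi$ vanishes.

### 7.2. Scalar groups

For $\ell\ge2$ and $d\in\mathbb Z$, put
$$f_{\ell,d}(s)=\sum_{\zeta^\ell=1}\zeta^d(1-\zeta s)^{-n-1}.$$
We claim that *$f_{\ell,d}$ has a zero $t\neq0$ of multiplicity at most $n$.*

The function $\ell^{-1}(1-s^\ell)^{n+1}f_{\ell,d}(s)$ is the sum of the terms of $(1+s+\dots+s^{\ell-1})^{n+1}$ whose degree is congruent to $-d$ modulo $\ell$. So it equals $s^jp(s^\ell)$, where $0\le j<\ell$ and $p$ has positive coefficients. Since
$$2\ell-1\le(n+1)(\ell-1)<(n+1)\ell,$$
we have $1\le\deg p\le n$. As $p(0)$ and $p(1)$ are nonzero, the claim follows.

If $\Gamma$ consists of scalars and has order $\ell$, then $\phi=f_{\ell,n}(w\cdot z)$. It vanishes on $\{w\cdot z=t\}$, which is nondegenerate by (10). This settles the scalar case.

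### 7.3. A point where poles meet

Now choose a nonscalar $\gamma\in\Gamma$. If possible, choose one whose set of eigenvalues has the form $\{1,\lambda\}$. Put
$$A=\gamma-I,\qquad\Gamma_A=\{\delta\in\Gamma:\delta-I\in\mathbb CA\}.$$

If two linear maps take linearly dependent values at every vector, then they are linearly dependent or have the same one-dimensional image. Normal matrices with the same one-dimensional image are proportional. So for general $z$, the vectors $z$ and $Az$ are independent, and $(\delta-I)z\notin\mathbb CAz$ for every $\delta\notin\Gamma_A$. For such $z$ we can choose $w$ with
$$w\cdot z=1,\qquad w\cdot Az=0,\qquad w\cdot(\delta-I)z\ne0\quad(\delta\notin\Gamma_A).$$

At $p_0=(z,w)$, only the terms of $\phi$ indexed by $\Gamma_A$ are singular. The functions $1-w\cdot z$ and $w\cdot Az$ vanish there and have independent differentials. We claim that their span has a basis $x,y$ such that
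$$\phi=x^{-n-1}f(y/x)+h, \tag{11}$$
where $h$ is holomorphic at $p_0$, and $f$ is a rational function having a zero $t$ of multiplicity $\mu\le n$ with $J(y-tx)\ne0$.

*Case 1: the eigenvalues of $\gamma$ are $1$ and $\lambda$.* In unitary coordinates write $z=(z',z'')$, with $z'\in\mathbb C^d$ in the $\lambda$-eigenspace. Then $\Gamma_A=\{\operatorname{diag}(\zeta I_d,I_{n-d}):\zeta^\ell=1\}$ for some $\ell\ge2$. Take
$$x=1-w''\cdot z'',\qquad y=w'\cdot z',\qquad f=f_{\ell,d},$$
and take $t$ as in §7.2. By (10), $J(y-tx)=-t^{n-d+1}\ne0$.

*Case 2: no element of $\Gamma$ is as in Case 1.* Then $\gamma$ has two distinct eigenvalues different from $1$. If $I+aA$ is unitary, the map $s\mapsto1+a(s-1)$ sends three points of the unit circle into that circle. This forces $a\in\{0,1\}$, as observed in [GSa]. So $\Gamma_A=\{I,\gamma\}$. Take
$$x=1-w\cdot z,\qquad y=1-w\cdot\gamma z,\qquad f(s)=1+(\det\gamma)\,s^{-n-1}.$$
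The function $f$ has $n+1$ simple zeros $t$, and $J(y-tx)=(1-t)\det(tI-\gamma)$.

Suppose that this expression vanishes at all of them. Then $1$ is one of the zeros, so $\det\gamma=-1$, and the eigenvalues of $\gamma$ are the $n$ nontrivial $(n+1)$-st roots of unity. Their product is $(-1)^n$, so $n$ is odd and $n\ge3$. But then $\gamma^{(n+1)/2}$ has eigenvalue set $\{1,-1\}$, contrary to the hypothesis of Case 2. This proves the claim.

### 7.4. A nondegenerate hypersurface of zeros

Complete $x,y$ to coordinates $(x,y,u)$ centred at $p_0$, and put $y=xs$. For $x\ne0$, formula (11) turns the equation $\phi=0$ into
$$f(s)+x^{n+1}h(x,xs,u)=0 .$$
By Weierstrass preparation, this has $\mu$ roots $s$ near $t$. They satisfy $|s-t|^\mu\le C|x|^{n+1}$.

Write the discriminant of the reduced Weierstrass polynomial as $x^e\Delta(x,u)$ with $\Delta(0,\cdot)\not\equiv0$. Choose a small $u_0$ with $\Delta(0,u_0)\ne0$. Then there is a holomorphic root $s(x,u)$, defined for $u$ near $u_0$ and small $x$ with $\operatorname{Re}x>0$. Since $\mu\le n$,
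$$r(x,u):=x\,\big(s(x,u)-t\big)=O(|x|^{2+1/n}).$$
By Cauchy's estimates, the derivatives of $r$ of order at most two at $(x,u_0)$ tend to $0$ as $x\to0$ along the positive real axis.

Put $k=y-tx-r(x,u)$. Then $\phi$ vanishes on $\{k=0\}$. At the points of this hypersurface lying over $(x,u_0)$, the value of $J(k)$ tends to the nonzero constant $J(y-tx)$. So the hypersurface is nondegenerate there for small $x>0$. By §7.1, this proves Theorem C. ∎

## References

[Al] H. Alexander, *Holomorphic mappings from the ball and polydisc*, Math. Ann. 209 (1974).

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[CO] B.-Y. Chen, K. Ogiue, *Some characterizations of complex space forms in terms of Chern classes*, Quart. J. Math. Oxford 26 (1975).

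[DF] H. Donnelly, C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983).

[EXX] P. Ebenfelt, M. Xiao, H. Xu, *On the classification of normal Stein spaces and finite ball quotients with Bergman–Einstein metrics*, Int. Math. Res. Not. (2022); arXiv:2009.07416.

[FW] S. Fu, B. Wong, *On strictly pseudoconvex domains with Kähler–Einstein Bergman metrics*, Math. Res. Lett. 4 (1997).

[Gr] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).

[GSa] S. Ganguly, S. Sahi, *On the classification of Stein spaces with Bergman–Einstein metrics*, arXiv:2607.14621.

[GSi] S. Ganguly, S. Sinha, *Bergman–Einstein metrics on two-dimensional Stein spaces*, Michigan Math. J.; arXiv:2210.12323.

[Ha] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. 191 (1971).

[HL] X. Huang, X. Li, *Bergman–Einstein metric on a Stein space with a strongly pseudoconvex boundary*, Comm. Anal. Geom. (2023); arXiv:2008.03645.

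[HX1] X. Huang, M. Xiao, *Bergman–Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries*, J. Reine Angew. Math. 770 (2021); arXiv:1604.07065.

[HX2] X. Huang, M. Xiao, *A uniformization theorem for Stein spaces*, Complex Anal. Synerg. 6 (2020).

[Ko] S. Kobayashi, *Geometry of bounded domains*, Trans. Amer. Math. Soc. 92 (1959).

[Na] S. Nakano, *Vanishing theorems for weakly 1-complete manifolds II*, Publ. RIMS 10 (1974).

[NS] S. Nemirovski, R. Shafikov, *Conjectures of Cheng and Ramadanov*, Russian Math. Surveys 61 (2006).

[Pa] V. K. Patodi, *An analytic proof of Riemann–Roch–Hirzebruch theorem for Kaehler manifolds*, J. Differential Geom. 5 (1971).
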